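\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defs}[thm]{Definitions}
\newtheorem{ex}[thm]{Example}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{rmds}[thm]{Reminders}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\def\fa{{\mathfrak{a}}}
\def\fb{{\mathfrak{b}}}
\def\fc{{\mathfrak{c}}}
\def\fd{{\mathfrak{d}}}
\def\fm{{\mathfrak{m}}}
\def\fp{{\mathfrak{p}}}
\def\fq{{\mathfrak{q}}}
\def\cI{{\mathcal{I}}}
\def\oR{{\overline{R}}}
\def\oE{{\overline{E}}}
\def\lra{\longrightarrow}

\begin{document}

\title[$S$-test ideals of an $F$-pure local ring]{A short proof of
Sharp's theorem on the $S$-test ideals of an $F$-pure local ring}
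\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\fm)$ be an $F$-pure Noetherian local ring, and let $E$ be
the injective envelope of $R/\fm$. R.~Y.~Sharp identified a finite
set of radical ideals, defined by $E$, with the set of test ideals
for tight closure with respect to complements of finite unions of
primes. For complete $R$, he showed that this set also accounts for
the test ideals of the quotients of $R$ by its members. We prove
these results, finiteness included, from Matlis duality, Nakayama's
Lemma and elementary facts about prime ideals. The main step is the
inclusion $\fb\cap\fm^{v+1}\subseteq\fm\fb$. It holds when $R$ is
complete, $\fm$ has $v$ generators, and $\fb$ is the annihilator of a
submodule of $E$ that is stable under an injective Frobenius action.
A closing example shows that the restriction on the multiplicatively
closed sets cannot be dropped.
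\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{\it Introduction}

Throughout, $(R,\fm)$ is a commutative Noetherian local ring of prime
characteristic $p$, and $E$ is the injective envelope of $R/\fm$.
Write $R[x,f]=\bigoplus_{n\geq0}Rx^n$ for the Frobenius skew
polynomial ring, in which $xr=r^px$ for $r\in R$. Each $R$-module $M$
gives rise to a graded left $R[x,f]$-module
$$
\Phi(M)=\Phi_R(M):=R[x,f]\otimes_RM=\bigoplus_{n\geq0}Rx^n\otimes_RM.
$$
We regard $M$ as the component $\Phi(M)_0$, so that $x^nm$ means
$x^n\otimes m$ for $m\in M$. To say that $R$ is {\em $F$-pure\/} is
to say that $xm\neq0$ for every non-zero element $m$ of every
$R$-module.

Let $\cI(R)$ be the set of all ideals $(0:_RN)$, where $N$ runs
through the $R[x,f]$-submodules of $\Phi(E)$. We call its members
{\em special\/} ideals. In \cite{Sh15}, where this set is denoted by
$\cI(\Phi(E))$, R.~Y.~Sharp interpreted it by means of the following
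variant of the tight closure of M.~Hochster and C.~Huneke \cite{HH}.

\begin{defs}[{\cite[\S1, \S2]{Sh15}}]\label{defs}
Let $S$ be a multiplicatively closed subset of $R$; it contains $1$
and is allowed to contain $0$. For an $R$-module $M$, put
$$
\Delta^S(\Phi(M)):=\{h\in\Phi(M):\text{for some $s\in S$, }
sx^nh=0\text{ for all }n\gg0\}.
$$
The {\em $S$-tight closure of\/ $0$ in $M$\/} is
$0^{*,S}_M:=M\cap\Delta^S(\Phi(M))$.

An element $s\in S$ is an {\em $S$-test element\/} if $sx^nm=0$ for
all $R$-modules $M$, all $m\in0^{*,S}_M$ and all $n\geq0$. These
elements generate the {\em $S$-test ideal\/} $\tau^S(R)$. The {\em
finitistic $S$-test ideal\/} is $\tau^{{\rm fg},S}(R):=
\bigcap_L(0:_R0^{*,S}_L)$, where $L$ ranges over the finitely
generated $R$-modules. When $S$ is the complement of the union of the
minimal primes, these two ideals are the big test ideal and the test
ideal of $R$, respectively.
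\end{defs}

The main results of \cite{Sh15}, with the earlier results on which
they rest, can be collected into one statement. No assumption of
excellence or $F$-finiteness is made.

\begin{thm}[{Sharp \cite[2.6, 2.8, 2.10, 2.12, 3.1, 3.2]{Sh15}}]
\label{main}
Let $R$ be $F$-pure.
\begin{enumerate}
\item The set $\cI(R)$ is finite and consists of radical ideals. It
contains $0$ and $R$, and is closed under taking intersections and
associated primes.
\item For each multiplicatively closed subset $S$ of $R$, there is a
smallest special ideal $\fb^S$ meeting $S$, and
$$
\fb^S=(0:_R0^{*,S}_E)=(0:_R\Delta^S(\Phi(E))).
$$
The $S$-test elements form the non-empty set $S\cap\fb^S$. The ideal
$\tau^{{\rm fg},S}(R)$ is also special.
\item If $S$ is the complement of a finite union of prime ideals,
then $\tau^S(R)=\fb^S$. Conversely, every special ideal is
$\tau^S(R)$ for some such $S$.
\item Suppose that $R$ is complete and that $\fc$ is a proper special
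ideal. Then $R/\fc$ is $F$-pure, and every special ideal of $R/\fc$
has special inverse image in $R$. This applies, in particular, to the
test ideal and the big test ideal of $R/\fc$.
\end{enumerate}
\end{thm}

The abstract of \cite{Sh15} words the equivalence in (iii) without a
restriction on $S$, but the body of that paper proves it in the form
above. Example \ref{ex} shows that a restriction is needed.

Sharp's proof has three substantial ingredients. One is the theory of
graded annihilators in \cite{Sh07}, with its finiteness theorem for
Artinian modules. The second is the transfer of that finiteness to
$\Phi(E)$ in \cite[Corollary 4.11]{Sh10}. The third is an embedding
theorem from \cite{Sh12}, which places $\Phi(M)$ inside a module
built from $\Phi(E)$ by graded products, shifts and extensions.

The purpose of this paper is to prove Theorem \ref{main} without any
of these. We obtain finiteness from one computation, in Proposition
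\ref{chain}, which shows that strict inclusions between
Frobenius-stable submodules of $E$ are detected, on their annihilators
in the completion, modulo a fixed power of the maximal ideal. In
place of the embedding theorem we use one homomorphism into $E$ at a
time (Lemma \ref{detect}).

Other routes to finiteness are known. F.~Enescu and Hochster
\cite[\S3]{EH} proved it for any family of radical ideals of an
excellent local ring that is closed under sums, intersections and
primary decomposition. K.~Schwede and K.~Tucker \cite{ST} found the
sharp bound for the number of primes of each dimension in such a
family. Both arguments localize and use induction. Huneke and
K.-i.~Watanabe \cite[Remark 3.4]{HW} recovered that bound for $F$-pure
rings through multiplicities, minimal reductions and a
Brian\c{c}on--Skoda theorem. Our bound is weaker, and we treat only
$E$ rather than all Artinian modules, but our argument needs no
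localization, induction or multiplicities.

Two earlier ideas lie close to Proposition \ref{chain}. The
pigeonhole comparison of ordinary and Frobenius powers is standard,
and is used together with $F$-purity in \cite[Theorem 3.2]{HW}. The
plan of bounding chains by confining generators to a
finite-dimensional space appears, for Cartier modules over polynomial
rings, in the gauge argument presented by M.~Blickle and Schwede
\cite[\S9.2]{BS}. We do not know an earlier source for the local
inclusion \eqref{key}. Other debts are recorded where they arise.

\section{\it Finiteness of the set of special ideals}

\begin{rmds}\label{matlis}
We use the following parts of Matlis theory; see \cite[\S18]{Mat} and
\cite[\S3.1, \S3.2]{BH}.
\begin{enumerate}
\item If $m$ is a non-zero element of an $R$-module $M$, then
$\phi(m)\neq0$ for some $R$-homomorphism $\phi:M\lra E$. Taking
$M=R/\fa$, we see that $(0:_R(0:_E\fa))=\fa$ for each ideal $\fa$.
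\item The socle of $E$ is simple and lies in every non-zero
submodule, and each element of $E$ is killed by a power of $\fm$.
Over the completion $\widehat R$, the module $E$ is again the
injective envelope of the residue field, and it has the same
submodules.
\item If $R$ is complete, then $N=(0:_E(0:_RN))$ for each submodule
$N$ of $E$.
\item For a proper ideal $\fc$, the $R/\fc$-module $(0:_E\fc)$ is the
injective envelope of the residue field.
\end{enumerate}
\end{rmds}

\begin{ntn}
Fix generators $a_1,\ldots,a_v$ of $\fm$, and let $\lambda$ be the
length of the $R$-module $R/\fm^{v+1}$. The length of a chain is its
number of strict inclusions.
\end{ntn}

\begin{prop}\label{chain}
Let $T:E\lra E$ be an injective additive map such that
$T(rz)=r^pT(z)$ for all $r\in R$ and $z\in E$. Then every chain of
$T$-stable submodules of $E$ has length at most $\lambda$.
\end{prop}

\begin{proof}
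Given $c\in\widehat R$ and $z\in E$, choose $r\in R$ such that $c-r$
kills both $z$ and $T(z)$. Then $T(cz)=T(rz)=r^pT(z)=c^pT(z)$. As
completion does not change $\lambda$, we may assume, by
\ref{matlis}(ii), that $R$ is complete.

Let $N$ be a $T$-stable submodule and put $\fb:=(0:_RN)$, so that
$N=(0:_E\fb)$. We claim that
\begin{equation}\label{key}
\fb\cap\fm^{v+1}\subseteq\fm\fb.
\end{equation}
Take $b\in\fb\cap\fm^{v+1}$. A monomial of degree $(v+1)(p-1)$ in
$a_1,\ldots,a_v$ has some exponent at least $p$, and so
$b^{p-1}=\sum_ir_ia_i^p$ for some $r_i\in R$. If $z\in(0:_E\fm\fb)$,
then each $a_iz$ lies in $N$, whence
$$
T(bz)=b^pT(z)=b\sum_ir_iT(a_iz)\in bN=0.
$$
As $T$ is injective, $bz=0$. Thus $b$ kills $(0:_E\fm\fb)$, and
$b\in\fm\fb$ by \ref{matlis}(i). This proves \eqref{key}.

Now let $\fa\subseteq\fb$ be an ideal with the same image as $\fb$ in
$R/\fm^{v+1}$. Then
$$
\fb=\fa+(\fb\cap\fm^{v+1})\subseteq\fa+\fm\fb,
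$$
and Nakayama's Lemma gives $\fa=\fb$. Consequently the annihilators
of a strict chain of $T$-stable submodules, which are distinct by
\ref{matlis}(iii), map to a strict chain of ideals of $R/\fm^{v+1}$.
\end{proof}

\begin{ntn}\label{bracket}
For an ideal $\fa$ and an $R$-module $M$, define the submodule
$$
M[\fa]:=\{m\in M:\fa x^nm=0\text{ in }\Phi(M)\text{ for all }n\geq0\}.
$$
Since $\Phi$ is a functor, every $R$-homomorphism $M\lra M'$ maps
$M[\fa]$ into $M'[\fa]$.

By associativity of the tensor product, $rx^n\otimes h\mapsto rx^nh$
is an isomorphism $Rx^n\otimes_R\Phi(M)_j\lra\Phi(M)_{n+j}$. This has
two consequences.
\begin{enumerate}
\item An element $h\in\Phi(M)_j$ lies in $\Phi(M)_j[\fa]$ exactly
when $\fa x^nh=0$ in $\Phi(M)$ for all $n\geq0$. In particular,
$x^jM[\fa]\subseteq\Phi(M)_j[\fa]$.
\item If $R$ is $F$-pure, then $x$ acts injectively on $\Phi(M)$.
\end{enumerate}
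\end{ntn}

The next lemma uses the familiar device of testing annihilators on
$E$; compare \cite[Proposition (8.23)]{HH} and \cite[Proposition
2.10(iv)]{Sh15}.

\begin{lem}\label{detect}
For an ideal $\fa$ of $R$, the following are equivalent:
\begin{enumerate}
\item $\fa$ is special;
\item $\fa=(0:_RN)$ for some $R$-module $M$ and some
$R[x,f]$-submodule $N$ of $\Phi(M)$;
\item $\fa=(0:_RE[\fa])$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) $\Rightarrow$ (ii) Take $M=E$.

(ii) $\Rightarrow$ (iii) Certainly $\fa$ kills $E[\fa]$. Let
$r\in R\setminus\fa$. Some $h\in N$ has a homogeneous component $h_j$
with $rh_j\neq0$. For each $n$ we have $\fa x^nh\subseteq\fa N=0$,
and comparison of degrees gives $\fa x^nh_j=0$. Hence
$h_j\in\Phi(M)_j[\fa]$. Choose an $R$-homomorphism
$\phi:\Phi(M)_j\lra E$ with $\phi(rh_j)\neq0$. Then $\phi(h_j)$ is an
element of $E[\fa]$ that $r$ does not kill.

(iii) $\Rightarrow$ (i) The $R[x,f]$-submodule of $\Phi(E)$ generated
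by $E[\fa]$ is killed by $\fa$ and contains $E[\fa]$, so its
annihilator is $\fa$.
\end{proof}

We can now prove Theorem \ref{main}(i). The closure properties are
obtained by the usual arguments, as in \cite{Sh07} and
\cite[\S3]{EH}. The existence of the map $T$ below is one half of
\cite[Theorem 3.2]{Sh10}.

\begin{prop}\label{finite}
Let $R$ be $F$-pure. Then $\cI(R)$ consists of radical ideals,
contains $0$ and $R$, and is closed under taking arbitrary
intersections and associated primes. It contains at most $\lambda$
prime ideals, and is therefore finite.
\end{prop}

\begin{proof}
The submodules $\Phi(E)$ and $0$ have annihilators $0$ and $R$, and
the annihilator of a sum is the intersection of the annihilators. Let
$\fa=(0:_RN)$, where $N$ is an $R[x,f]$-submodule of $\Phi(E)$. If
$r^p\in\fa$, then $xrN=r^pxN=0$, so that $r\in\fa$ by
\ref{bracket}(ii). Hence $\fa$ is radical. For $c\in R$, the set $cN$
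is an $R[x,f]$-submodule with annihilator $(\fa:c)$. Every associated
prime of $\fa$ has this form, and so is special. Thus each special
ideal is an intersection of special primes, and it remains to count
these.

Let $u$ generate the socle of $E$. Since $xu\neq0$, there is an
$R$-homomorphism $\phi:\Phi(E)_1\lra E$ with $\phi(xu)\neq0$. Put
$T(z):=\phi(xz)$ for $z\in E$. Then $T$ is additive and
$T(rz)=r^pT(z)$. Its kernel is a submodule not containing $u$, so $T$
is injective. Each $E[\fa]$ is $T$-stable, because $x$ maps it into
$\Phi(E)_1[\fa]$ and $\phi$ maps the latter into $E[\fa]$. By Lemma
\ref{detect}, the order-reversing map $\fa\mapsto E[\fa]$ is
injective on $\cI(R)$. Proposition \ref{chain} therefore bounds the
length of chains in $\cI(R)$ by $\lambda$.

Given distinct special primes $\fp_1,\ldots,\fp_t$, number them so
that $\fp_i\not\subseteq\fp_j$ whenever $i<j$. Then
$$
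R\supsetneq\fp_1\supsetneq\fp_1\cap\fp_2\supsetneq\cdots\supsetneq
\fp_1\cap\cdots\cap\fp_t
$$
is a chain in $\cI(R)$, and so $t\leq\lambda$.
\end{proof}

\section{\it $S$-test elements and $S$-test ideals}

In this section $R$ is $F$-pure. For a multiplicatively closed subset
$S$ of $R$, let $\fb^S$ be the intersection of the special ideals
that meet $S$. There are finitely many of them, so $\fb^S$ contains a
product of elements of $S$. It is therefore the smallest special
ideal meeting $S$. The next theorem and its corollary give Theorem
\ref{main}(ii).

\begin{thm}\label{test}
For every $R$-module $M$,
$$
\Delta^S(\Phi(M))=\{h\in\Phi(M):\fb^Sx^nh=0\text{ for all }n\geq0\};
$$
in particular, $0^{*,S}_M=M[\fb^S]$. The set of $S$-test elements is
$S\cap\fb^S$, and
$$
\fb^S=(0:_R0^{*,S}_E)=(0:_R\Delta^S(\Phi(E))).
$$
\end{thm}

\begin{proof}
In the first display, the inclusion $\supseteq$ holds because $\fb^S$
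meets $S$. Conversely, suppose that $h\in\Phi(M)$, that $s\in S$, and
that $sx^nh=0$ for all $n\geq k$. For every $n\geq0$ we have
$$
x^k(sx^nh)=s^{p^k}x^{n+k}h=0,
$$
and so $sx^nh=0$ by \ref{bracket}(ii). Thus the ideal
$(0:_RR[x,f]h)$ contains $s$. By Lemma \ref{detect} it is special, so
it contains $\fb^S$. This proves the inclusion $\supseteq$ reversed,
and hence the first display.

It follows that every element of $S\cap\fb^S$ is an $S$-test element.
Using Lemma \ref{detect} again, we also obtain
$$
\fb^S\subseteq(0:_R\Delta^S(\Phi(E)))\subseteq(0:_R0^{*,S}_E)
=(0:_RE[\fb^S])=\fb^S.
$$
Finally, any $S$-test element kills $0^{*,S}_E$, and so lies in
$\fb^S$.
\end{proof}

\begin{cor}\label{fg}
The ideal $\tau^{{\rm fg},S}(R)$ is special.
\end{cor}

\begin{proof}
For a finitely generated $R$-module $L$, let $N_L$ be the
$R[x,f]$-submodule of $\Phi(L)$ generated by $0^{*,S}_L=L[\fb^S]$. By
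\ref{bracket}(i) and Theorem \ref{test},
$$
0^{*,S}_L\subseteq N_L\subseteq\bigoplus_{j\geq0}0^{*,S}_{\Phi(L)_j}.
$$
Each $\Phi(L)_j$ is a finitely generated $R$-module, and therefore
$\tau^{{\rm fg},S}(R)=\bigcap_L(0:_RN_L)$. By Lemma \ref{detect},
this is an intersection of special ideals.
\end{proof}

Next we prove Theorem \ref{main}(iii). The set of primes chosen in
the second half of the proof is also used, for a different purpose,
by T.~Polstra and Schwede in the proof of \cite[Theorem 3.1]{PS}.

\begin{thm}\label{realize}
If $S$ is the complement of a finite union of prime ideals, then
$\tau^S(R)=\fb^S$. Every special ideal arises in this way.
\end{thm}

\begin{proof}
Let $S=R\setminus(\fq_1\cup\cdots\cup\fq_t)$ with the $\fq_i$ prime.
By Theorem \ref{test}, the ideal $\tau^S(R)$ is generated by
$S\cap\fb^S$, so that
$$
\tau^S(R)\subseteq\fb^S\subseteq\tau^S(R)\cup\fq_1\cup\cdots\cup\fq_t.
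$$
No $\fq_i$ contains $\fb^S$. Prime avoidance, in which one of the
ideals need not be prime, gives $\fb^S=\tau^S(R)$. (This is the
argument of \cite[Lemma 2.7]{Sh15}.)

Now let $\fa$ be special, and take for $\fq_1,\ldots,\fq_t$ the
special primes that do not contain $\fa$. (If $\fa=0$, there are
none, and $S=R$.) By prime avoidance $\fa$ meets $S$, so
$\fb^S\subseteq\fa$. Each associated prime of $\fb^S$ is special and
meets $S$; it is therefore not one of the $\fq_i$, and so contains
$\fa$. As $\fb^S$ is radical, $\fa\subseteq\fb^S$.
\end{proof}

\section{\it Quotients of a complete ring}

It remains to prove Theorem \ref{main}(iv). The equality
$E[\fc]=(0:_E\fc)$ with which we start says, in the language of
\cite[\S1]{Sh15b}, that $\fc$ is fully $\Phi(E)$-special.

\begin{thm}\label{complete}
Let $R$ be complete and $F$-pure, let $\fc$ be a proper special
ideal, and put $\oR:=R/\fc$. Then $\oR$ is $F$-pure. If
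$\fd\supseteq\fc$ is an ideal of $R$ with $\fd/\fc\in\cI(\oR)$, then
$\fd\in\cI(R)$.
\end{thm}

\begin{proof}
Put $\oE:=(0:_E\fc)$, the injective envelope of the residue field of
$\oR$. Lemma \ref{detect} and \ref{matlis}(iii) give $\oE=E[\fc]$.
Hence $\fc x^n\otimes z=0$ in $\Phi_R(E)$ for all $z\in\oE$ and
$n\geq0$, and so there is a well-defined additive map
$$
\beta:\Phi_{\oR}(\oE)\lra\Phi_R(E),\qquad
(r+\fc)x^n\otimes z\longmapsto rx^n\otimes z.
$$

Let $m$ be a non-zero element of an $\oR$-module $M$, and choose an
$\oR$-homomorphism $\phi:M\lra\oE$ with $\phi(m)\neq0$. The map
$\beta\circ\Phi_{\oR}(\phi)$ sends $x\otimes m$ to $x\otimes\phi(m)$,
which is non-zero because $R$ is $F$-pure. Thus $x\otimes m\neq0$,
and $\oR$ is $F$-pure.

Suppose that $\fd/\fc\in\cI(\oR)$, and form $N:=\oE[\fd/\fc]$ over
$\oR$. By Lemma \ref{detect} for $\oR$, we have $(0:_RN)=\fd$.
Applying $\beta$ to the equations that define $N$ shows that
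$N\subseteq E[\fd]$. Therefore
$\fd\subseteq(0:_RE[\fd])\subseteq(0:_RN)=\fd$, and $\fd$ is special
by Lemma \ref{detect}.
\end{proof}

\begin{cor}
In the situation of Theorem\/ {\rm\ref{complete}}, let $U$ be the
complement in $\oR$ of a finite union of prime ideals. Then the
inverse images in $R$ of $\tau^U(\oR)$ and $\tau^{{\rm fg},U}(\oR)$
are special. In particular, so are the inverse images of the big test
ideal and the test ideal of $\oR$.
\end{cor}

\begin{proof}
As $\oR$ is $F$-pure, both ideals lie in $\cI(\oR)$, by Theorem
\ref{realize} and Corollary \ref{fg}. Now apply Theorem
\ref{complete}. For the last assertion, use the minimal primes of
$\oR$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{note}
The auxiliary statements of \cite[Theorem 3.1]{Sh15} also follow.
Choose $S$ with $\fc=\fb^S$ and put $J:=\Delta^S(\Phi(E))$. By
Theorem \ref{test}, we have $J=\bigoplus_j0^{*,S}_{\Phi(E)_j}$ and
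$J_0=E[\fc]=\oE$. Moreover, the $R[x,f]$-submodules of $J$ are those
of $\Phi(E)$ that $\fc$ kills, so their annihilators are exactly the
special ideals containing $\fc$.
\end{note}

For an arbitrary $S$, the ideal $(0:_R0^{*,S}_E)$ is special by
Theorem \ref{test}. The ideal $\tau^S(R)$ need not be, even when $R$
is complete.

\begin{ex}\label{ex}
Let $R=\mathbb F_p[[Y,Z]]/(YZ)$, and write $y,z$ for the images of
$Y,Z$. The map $\sum c_{i,j}Y^iZ^j\mapsto\sum c_{pi,pj}Y^iZ^j$
preserves $(YZ)$ and induces a splitting of the Frobenius map of $R$,
so $R$ is $F$-pure. Put $s:=y+z$ and $S:=\{1,s,s^2,\ldots\}$.

Let $M:=R/sR\cong\mathbb F_p[[Y]]/(Y^2)$, in which $y$ has non-zero
image. We have $\Phi(M)_n\cong R/s^{p^n}R$ and $sy^{p^n}=ys^{p^n}$
for all $n$, so that image lies in $0^{*,S}_M$. Hence $1$ is not an
$S$-test element. Since $S$-test elements exist, $\tau^S(R)=s^kR$ for
some $k\geq1$. This ideal contains $ys^k=y^{k+1}$ but not $y$. It is
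not radical, and therefore not special.
\end{ex}

\end{document}
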